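\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\A}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ii}{\mathbf i}

\title[Trace functions on $G$-character varieties]{Trace functions on $G$-character varieties for $G=\operatorname{SO}(2n,\C)$ and all other connected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group and let $\Gamma$ be a finitely generated group with first Betti number $b_1(\Gamma)\geq 2$. We show that the coordinate ring of the character variety $X_G(\Gamma)$ is generated by the traces in all representations of $G$ if and only if $[G,G]$ is a direct product of groups $SL(n,\C)$, $Sp(2n,\C)$ and $SO(2n+1,\C)$. We also determine the groups for which a single representation is enough.

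For $G=SO(2n,\C)$ and $b_1(\Gamma)\geq n\geq 2$ we prove that even the invariant functions of $n-1$ elements of $\Gamma$ do not generate $\C[X_G(\Gamma)]$. This is sharp. For $G_2$ and $Spin(7,\C)$ we show that the traces and one explicit function of two elements always suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group and let $\Gamma$ be a finitely generated group. The $G$-character variety of $\Gamma$,
$$X_G(\Gamma)=Hom(\Gamma,G)//G,$$
is the algebraic set whose regular functions are the conjugation invariant regular functions on $Hom(\Gamma,G)$. This paper is about the question of when these functions are generated by traces.

We use the notation of \cite{S-gen,S-quo}. For $\gamma\in\Gamma$ and a representation $V$ of $G$, the generalized trace function $\tau_{\gamma,V}$ assigns to $[\rho]$ the trace of $\rho(\gamma)$ on $V$. All these functions together generate the full trace algebra $\FT_G(\Gamma)$. If $G\subset GL(V)$ is a matrix group, then the functions $\tau_\gamma=\tau_{\gamma,V}$ alone generate the trace algebra $\T_G(\Gamma)$. Thus
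$$\T_G(\Gamma)\subset \FT_G(\Gamma)\subset \C[X_G(\Gamma)].$$
Let us call the groups
$$SL(n+1,\C),\qquad Sp(2n,\C),\qquad SO(2n+1,\C),\qquad n\geq 1,$$
\emph{basic}. For a basic group in its defining representation the three algebras coincide, as a consequence of Procesi's work \cite{Pr}; see \cite{FL,S-gen} and \cite[Sec.~2]{LS}.

Sikora proved that $\FT_G(\Gamma)\ne\C[X_G(\Gamma)]$ if $G=SO(4,\C)$ and $\Gamma$ maps onto the free group $F_2$, \cite{S-quo}. He later extended this to $SO(2n,\C)$ for all $n\geq 2$, and asked what happens for $\Gamma=\Z^2$, \cite{S-not}. He also asked which reductive groups have a matrix realization with $\T_G(\Gamma)=\C[X_G(\Gamma)]$ for free $\Gamma$, \cite[Sec.~3]{S-gen}. Our main result answers both questions for all connected groups.

\begin{theorem}\label{main} (Proof in Sec.~\ref{s_main1} and \ref{s_main2}.)
Let $G$ be a connected reductive group and let $b_1(\Gamma)\geq 2$.
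\begin{enumerate}
\item $\FT_G(\Gamma)=\C[X_G(\Gamma)]$ if and only if $[G,G]$ is a (possibly empty) direct product of basic groups.
\item $G$ has a realization as a matrix group with $\T_G(\Gamma)=\C[X_G(\Gamma)]$ if and only if the center of $G$ has dimension at most one and $[G,G]$ is trivial or basic.\footnote{This includes $GL(n,\C)$, because $\det\rho(\gamma)^{-1}=\det\rho(\gamma^{-1})$ is a polynomial in the functions $\tau_{\gamma^{-m}}$. The remarks on $GL(n,\C)$ in \cite{S-gen,S-not} are valid only for traces of words without inverses.}
\end{enumerate}
The ``if'' statements hold for every $\Gamma$.
\end{theorem}

The bound on $b_1$ cannot be lowered, since $\FT_G(\Z)=\C[X_G(\Z)]$ for every $G$.

Apart from \cite{S-quo,S-not}, the closest earlier work concerns Larsen's acceptable groups, \cite{La}. These are the groups in which any two homomorphisms from a finite group that are conjugate element by element are conjugate. Yu proved that a connected group is acceptable precisely when its commutator subgroup is a direct product of basic groups and of copies of $G_2$ and $SO(4,\C)$, \cite[Thm.~1.1]{Yu}. (His theorem is stated for compact forms.) He also observed that $SO(4,\C)$ is acceptable although its invariants are not generated by traces, and he used the fact that it is the centralizer of an involution in $G_2$. From these results one can extract the list of Theorem \ref{main}(1) for free groups of sufficiently large rank. Some of the known non-conjugate homomorphisms are defined on abelian groups with two generators, and they settle the corresponding cases of Theorem \ref{main}(1). Examples are $SO(2n,\C)$ for $n\geq 3$, \cite{We}, and $Spin(7,\C)$ and $PSL(p,\C)$ for odd primes $p$, see \cite[Sec.~2]{Yu}.

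What is new in Theorem \ref{main}(1) is that one list is valid for every $\Gamma$ with $b_1(\Gamma)\geq2$. For instance, the inclusion is proper for $G=SO(4,\C)$, $\Gamma=\Z^2$, and for $G=G_2$, $\Gamma=F_2$ or $\Z^2$. No pair of non-conjugate representations can show this. Our proof is independent of the above results and is the same for all $G$: we construct a nonzero tangent vector to $X_G(\Gamma)$ which annihilates all generalized trace functions.

For a simply connected exceptional group in a nontrivial representation of the smallest dimension, $\C[X_G(F_N)]$ is the integral closure of $\T_G(F_N)$, \cite[Sec.~3]{S-gen}. Whether the two are equal was asked there and in \cite[Sec.~2]{LS}. Theorem \ref{main} gives a negative answer in every rank $N\geq2$.

\begin{corollary}
For each of the five simply connected exceptional groups $G$, in a nontrivial representation of the smallest dimension, and for each $N\geq 2$, the variety of characters $Spec\,\T_G(F_N)$ is not normal.
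\end{corollary}

Next we measure how far the traces are from generating. For $f\in\C[G^k]^G$ and $g_1,...,g_k\in\Gamma$, let $f(g_1,...,g_k)$ denote the function
$$[\rho]\mapsto f(\rho(g_1),...,\rho(g_k)).$$
Let $\A^k_G(\Gamma)$ be the algebra generated by all these ``$k$-argument invariants.'' Since characters span $\C[G]^G$, we have
$$\FT_G(\Gamma)=\A^1_G(\Gamma)\subset \A^2_G(\Gamma)\subset \dots\subset\C[X_G(\Gamma)].$$
If $\Gamma$ has $N$ generators, then $\A^N_G(\Gamma)$ is the whole ring. Weidner showed that for each $G$ there is also a bound independent of $\Gamma$, \cite{We}. For $G=SO(2n,\C)$ one can take $k=n$, because $\C[X_G(\Gamma)]$ is generated by the traces and by the functions $Q_{2n}(g_1,...,g_n)$, \cite{ATZ,S-gen}, where
\begin{equation}\label{e_Q}
Q_{2n}(A_1,...,A_n)=\sum_{\sigma\in S_{2n}}sn(\sigma)\prod_{i=1}^n (A_i-A_i^T)_{\sigma(2i-1),\sigma(2i)}.
\end{equation}
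The main theorems of \cite{S-quo,S-not} say that $k=1$ is not enough. We show that no $k<n$ is enough.

\begin{theorem}\label{SO} (Proof in Sec.~\ref{s_SO}.)
Let $G=SO(2n,\C)$ and $2\leq k\leq n$. If an epimorphism $\Gamma\to\Z^k$ sends $g_1,...,g_k\in\Gamma$ to a basis, then
$$Q_{2n}(g_1,...,g_{k-1},g_k,...,g_k)\notin\A^{k-1}_G(\Gamma).$$
Consequently, for $m=\min(n,b_1(\Gamma))\geq 2$,
$$\FT_G(\Gamma)=\A^1_G(\Gamma)\varsubsetneq\A^2_G(\Gamma)\varsubsetneq\dots\varsubsetneq\A^m_G(\Gamma).$$
\end{theorem}

\begin{corollary}
Let $\Gamma$ be a nontrivial free, free abelian or closed orientable surface group. Then $\A^k_{SO(2n,\C)}(\Gamma)=\C[X_{SO(2n,\C)}(\Gamma)]$ if and only if $k\geq \min(n,b_1(\Gamma))$.
\end{corollary}

Indeed, these groups are generated by $b_1(\Gamma)$ elements.

Finally, we find the missing generators for $G_2\subset SO(7,\C)$ and for $Spin(7,\C)\subset SO(8,\C)$. Each of these groups preserves a nonzero alternating $4$-form $\psi$, unique up to a scalar. In an orthonormal basis, put
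$$\Psi(A,B)=\sum_{i,j,k,l}\psi_{ijkl}A_{ij}B_{kl}.$$

\begin{theorem}\label{G2} (Proof in Sec.~\ref{s_gen}.)
For $G=G_2$ and $G=Spin(7,\C)$ and for every $\Gamma$, the algebra $\C[X_G(\Gamma)]$ is generated by $\tau_g$ and $\Psi(g,h)$ for $g,h\in\Gamma$. In particular, $\A^2_G(\Gamma)=\C[X_G(\Gamma)]$.
\end{theorem}

By Theorem \ref{main}, the functions $\Psi(g,h)$ cannot be omitted if $b_1(\Gamma)\geq 2$. We leave the following open.

\begin{problem}
For the remaining simple groups $G$, find the smallest $k$ such that $\A^k_G(\Gamma)=\C[X_G(\Gamma)]$ for all $\Gamma$.
\end{problem}

Section \ref{s_gen} contains the results on generating sets. The tangent vectors are constructed in Section \ref{s_der} and applied to $SO(2n,\C)$ in Section \ref{s_SO}. Sections \ref{s_lead}--\ref{s_main2} complete the proof of Theorem \ref{main}.

\section{Generating sets for $\C[X_G(\Gamma)]$}\label{s_gen}

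If $\Gamma$ has $N$ generators, then $Hom(\Gamma,G)$ is a closed invariant subset of $G^N$. Since $G$ is reductive, the restriction $\C[G^N]^G\to\C[X_G(\Gamma)]$ is onto. It is therefore enough to prove the statements of this section for $\Gamma=F_N=\langle\gamma_1,...,\gamma_N\rangle$.

Suppose that $G$ is connected and that $G'=[G,G]$ is a direct product of basic groups $G_1,...,G_r$. Let $Z$ be the identity component of the center of $G$ and let $K=Z\cap G'$. Then $G=(Z\times G')/K$, with $K$ embedded by $c\mapsto(c,c^{-1})$. Regard the defining representation $V_j$ of $G_j$ as a representation of $G'$. The group $K$ acts on $V_j$ through a character, and this character extends to the torus $Z$. Hence $V_j$ extends to a representation of $G$. We fix one extension and denote it by $V_j$ again.

\begin{proposition}\label{positive}
For $G$ as above, $\C[X_G(\Gamma)]$ is generated by the functions $\tau_{\gamma,V_j}$ and $\tau_{\gamma,\chi}$, where $\gamma\in\Gamma$, $1\leq j\leq r$, and $\chi$ runs over the homomorphisms $G\to\C^*$.
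\end{proposition}

\begin{proof}
We have $\C[G^N]^G=R^{K^N}$, where
$$R=\C[Z^N]\otimes\C[G_1^N]^{G_1}\otimes\dots\otimes\C[G_r^N]^{G_r}.$$
The algebra $\C[G_j^N]^{G_j}$ is generated by the trace functions of $G_j$. Each of them differs from the corresponding $\tau_{\gamma,V_j}\in R$ by a factor which is a character of $Z^N$. Hence $R$ is spanned by the products $\lambda\cdot M$, where $\lambda$ is a character of $Z^N$ and $M$ is a monomial in the functions $\tau_{\gamma,V_j}$. Every such $M$ is $K^N$-invariant. Averaging over $K^N$ shows that $R^{K^N}$ is spanned by the products in which $\lambda$ is trivial on $K^N$. Such a $\lambda$ is a character of $(Z/K)^N=(G/G')^N$, so it has the form $\tau_{\gamma_1,\chi_1}\cdots\tau_{\gamma_N,\chi_N}$.
\end{proof}

The next statement passes from invariants of vectors to functions on character varieties. Its proof encodes functions by graphs, as in \cite{S-graphs}.

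\begin{proposition}\label{graphs}
Let $G\subset O(V)$ be reductive and let $\mathcal S$ be a set of $G$-invariant alternating forms on $V$. Assume that every $G$-invariant multilinear form on $V$ is a linear combination of products of inner products and of forms in $\mathcal S$, applied to disjoint sets of arguments. Then $\C[X_G(\Gamma)]$ is generated by the functions $\tau_g$ and
\begin{equation}\label{e_vertex}
[\rho]\mapsto\sum\omega_{i_1j_1\dots i_mj_m}\,\rho(g_1)_{i_1j_1}\cdots\rho(g_m)_{i_mj_m},
\end{equation}
for $\omega\in\mathcal S$ of even degree $2m$ and $g,g_1,...,g_m\in\Gamma$.
\end{proposition}

\begin{proof}
Consider finite graphs in which loops, multiple edges and circles without vertices are allowed. Each edge and each circle is oriented and labelled by an element of $\Gamma$. Each vertex carries an ordering of its half-edges and a form in $\mathcal S$ whose degree is the valence. Such a graph defines a function on $X_G(\Gamma)$: replace each label $g$ by the matrix $\rho(g)$ and contract all indices. Since $\rho(g)^T=\rho(g^{-1})$, reversing an edge and inverting its label does not change the function.

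Every element of $\C[G^N]^G$ is the restriction of an invariant polynomial on $End(V)^N=(V\otimes V)^N$. By polarization, these polynomials are spanned by the contractions of $A_{i_1}\otimes\dots\otimes A_{i_m}$ with invariant $2m$-linear forms on $V$. By our assumption, the functions defined by graphs therefore span $\C[G^N]^G$.

We use induction on the sum of the valences. Suppose that an edge with label $g$ joins two distinct vertices $v,v'$ of valences $d,d'$. The form at $v'$ is invariant under $\rho(g)$. So we can insert $g^{\pm1}$ at all half-edges of $v'$, without changing the function, in such a way that the chosen edge gets the label $1$. The contraction of the two forms along this edge is then an invariant $(d+d'-2)$-linear form which does not depend on $\rho$. Expand it as in the assumption, and multiply the labels of the edges which become joined by inner products. This expresses our function through graphs whose sum of valences is smaller by at least two.

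If there is no such edge, then every component of the graph is a circle or a single vertex with loops. The function is then, up to sign, a product of functions $\tau_g$ and (\ref{e_vertex}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{G2}:}
Schwarz \cite{Sch} proved that the $G_2$-invariants of any number of vectors in $\C^7$ are generated by the inner product, an alternating $3$-form and $\psi$. He also proved that the $Spin(7,\C)$-invariants of any number of vectors in $\C^8$ are generated by the inner product and $\psi$. So Proposition \ref{graphs} applies to both groups, and $\psi$ is the only form of even degree in $\mathcal S$.
\qed

\section{A tangent vector annihilating $\A^{k-1}_G(\Gamma)$}\label{s_der}

From now on $G$ is connected, $T\subset G$ is a maximal torus with Lie algebra $\ft$, and $W$ is the Weyl group. For $t=(t_1,...,t_k)\in T^k$, let $W_t$ be the subgroup of $W$ fixing all of $t_1,...,t_k$.

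Fix an epimorphism $\pi:\Gamma\to\Z^k$. Every $t\in T^k$ defines a representation $\rho_t$ of $\Gamma$ by
$$\rho_t(\gamma)=t_1^{a_1}\cdots t_k^{a_k},\quad\text{where }(a_1,...,a_k)=\pi(\gamma).$$
To $F\in\C[X_G(\Gamma)]$ we associate the holomorphic function
$$F_t(x_1,...,x_k)=F\big(\rho_{(t_1e^{x_1},...,t_ke^{x_k})}\big)$$
on $\ft^k$. It is invariant under the diagonal action of $W_t$. For $u\in\ft$, let $\partial_{i,u}$ be the derivative with respect to $x_i$ in the direction $u$. Given $u_1,...,u_k\in\ft$, consider Cayley's operator $\Omega$ and the linear functional $D$ defined by
$$\Omega=\det(\partial_{i,u_j})_{i,j=1}^k,\qquad D(F)=(\Omega F_t)(0).$$

\begin{proposition}\label{der}
Let $k\geq 2$. Assume that for every nonempty proper subset $J\subset\{1,...,k\}$, all $W_t$-invariant alternating $|J|$-forms on $\ft$ vanish on $(u_j)_{j\in J}$. Then $D$ is a tangent vector to $X_G(\Gamma)$ at $[\rho_t]$, and $D$ vanishes on $\A^{k-1}_G(\Gamma)$.
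\end{proposition}

\begin{proof}
For $I,J\subset\{1,...,k\}$ with $|I|=|J|$, let $\Omega_{I,J}$ be the minor of $\Omega$ with rows $I$ and columns $J$. The Leibniz rule and the formula for the determinant of a sum give
$$\Omega(F_tF'_t)=\sum_{|I|=|J|}\pm\,(\Omega_{I,J}F_t)\,(\Omega_{I^c,J^c}F'_t),$$
with the sign $+$ for $|I|=0$ and $|I|=k$. The number $(\Omega_{I,J}F_t)(0)$ is the value on $(u_j)_{j\in J}$ of the alternating form
$$(v_j)_{j\in J}\mapsto\big(\det(\partial_{i,v_j})_{i\in I,j\in J}\,F_t\big)(0).$$
This form is $W_t$-invariant because $F_t$ is. Hence the terms with $0<|I|<k$ vanish at $0$, and
$$D(FF')=D(F)F'(\rho_t)+F(\rho_t)D(F').$$
So $D$ is a tangent vector, and its kernel is a subalgebra.

It remains to show that $D(F)=0$ for $F=f(g_1,...,g_{k-1})$. Write $\pi(g_m)=(a_{m1},...,a_{mk})$. Then $F_t$ depends only on the $k-1$ vectors $\sum_i a_{mi}x_i$. Choose a nonzero $(c_1,...,c_k)\in\C^k$ with $\sum_i a_{mi}c_i=0$ for all $m$. Then $\sum_i c_i\partial_{i,u}F_t=0$ for every $u\in\ft$. If $c_l\ne0$, then $c_l\Omega$ is the determinant obtained by replacing the $l$-th row of $\Omega$ with the row $(\sum_i c_i\partial_{i,u_j})_j$. All entries of this row annihilate $F_t$, and all entries of the matrix commute. Therefore $\Omega F_t=0$.
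\end{proof}

This argument was suggested by a known phenomenon in the invariant theory of finite groups: polarizations of the invariants of one vector need not generate the invariants of several vectors, \cite{Wa,Sch2}. Here the finite group is the stabilizer $W_t$.

\section{Proof of Theorem \ref{SO}}\label{s_SO}

Let $\ii=\sqrt{-1}$. Identify $(z_1,...,z_n)\in(\C^*)^n$ with the block diagonal matrix in $SO(2n,\C)$ whose $j$-th block is
$$\frac12\begin{pmatrix}z_j+z_j^{-1}&\ii(z_j-z_j^{-1})\\-\ii(z_j-z_j^{-1})&z_j+z_j^{-1}\end{pmatrix}.$$
These matrices form a maximal torus $T$, and $\ft=\C^n$. The Weyl group contains the inversion of any two coordinates.

Let $A_i=(z_{i1},...,z_{in})\in T$ for $i=1,...,n$. A term of (\ref{e_Q}) is zero unless $\sigma$ permutes the pairs $\{2j-1,2j\}$. Permuting the pairs is an even permutation, and reversing one pair changes the sign of both $sn(\sigma)$ and the matrix entry. Hence
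\begin{equation}\label{e_perm}
Q_{2n}(A_1,...,A_n)=(2\ii)^n\sum_{\sigma\in S_n}\prod_{i=1}^n\big(z_{i\sigma(i)}-z_{i\sigma(i)}^{-1}\big).
\end{equation}

Choose $\pi:\Gamma\to\Z^k$ sending $g_1,...,g_k$ to the standard basis. Define $t_i=(t_{i1},...,t_{in})\in T$ for $i=1,...,k$ by
$$t_{ij}=\begin{cases}-1&\text{for } j<i,\\ 1&\text{for } i\leq j\leq k,\\ 2&\text{for } j>k.\end{cases}$$
Adding the first row to the others shows that $\det(t_{ij})_{i,j\leq k}=2^{k-1}$.

Let $u_1,...,u_k$ be the first $k$ coordinate vectors of $\ft$. For a nonempty proper $J\subset\{1,...,k\}$, choose $j\in J$ and $j'\in\{1,...,k\}\setminus J$. The inversion of the coordinates $j$ and $j'$ lies in $W_t$ and negates $\bigwedge_{l\in J}u_l$. So the assumption of Proposition \ref{der} holds, and it suffices to show that $D(F)\neq0$ for $F=Q_{2n}(g_1,...,g_{k-1},g_k,...,g_k)$.

To compute $D(F)$ we may take $x_i=\sum_{j\leq k}x_{ij}u_j$. By (\ref{e_perm}), $F_t$ is $(2\ii)^n$ times the permanent of the $n\times n$ matrix built of the rows
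$$\big(2t_{i1}\sinh x_{i1},\ \dots,\ 2t_{ik}\sinh x_{ik},\ \tfrac32,\ \dots,\ \tfrac32\big),$$
where the rows with $i<k$ appear once and the row with $i=k$ appears $n-k+1$ times. Only the Taylor terms which are linear in each of $x_1,...,x_k$ contribute to $D(F)$. They arise when the first $k$ columns are matched with the rows $1,...,k-1$ and with one copy of row $k$. Their sum is
$$c\sum_{\sigma\in S_k}\prod_{i=1}^k t_{i\sigma(i)}x_{i\sigma(i)},\quad\text{where } c=(2\ii)^n\,2^k\,(3/2)^{n-k}\,(n-k+1)!\,.$$
Since $\Omega=\det(\partial/\partial x_{ij})$, we obtain
$$D(F)=c\cdot\det(t_{ij})_{i,j\leq k}=2^{k-1}c\neq0.$$
This proves the first statement. The second follows because $F\in\A^k_G(\Gamma)$, and because $\Gamma$ maps onto $\Z^k$ for every $k\leq b_1(\Gamma)$.
\qed

\section{Invariant functions with a prescribed leading term}\label{s_lead}

For a general $G$ we have no explicit function like $Q_{2n}$. We use instead the following infinitesimal form of Luna's slice theorem, \cite{Lu}.

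\begin{lemma}\label{lead}
Let $t\in T^k$, let $H\subset G$ be the centralizer of $t_1,...,t_k$, and let $\fh$ be its Lie algebra. For every $H$-invariant homogeneous polynomial $p$ of degree $d\geq1$ on $\fh^k$ there is $f\in\C[G^k]^G$ such that, for $x_1,...,x_k\in\fh$,
$$f(t_1e^{x_1},...,t_ke^{x_k})=p(x_1,...,x_k)+\text{terms of degree}>d.$$
\end{lemma}

\begin{proof}
The Zariski closure of the group generated by $t_1,...,t_k$ is linearly reductive, so the orbit $O\cong G/H$ of $t$ is closed in $G^k$, \cite{Ri}. Let $I\subset\C[G^k]$ be its ideal. Left translations identify the tangent space of $G^k$ at $t$ with $\fg^k$, where $\fg$ is the Lie algebra of $G$. This identification is $H$-equivariant.

We have an $H$-invariant decomposition $\fg=\fh\oplus\fm$, where $\fm$ is the sum of the nontrivial joint eigenspaces of $Ad\,t_1,...,Ad\,t_k$. The tangent space to $O$ at $t$ consists of the vectors $(Ad(t_i^{-1})y-y)_{i=1}^k$ for $y\in\fg$, so it lies in $\fm^k$. Therefore the composition of $p$ with the projection $\fg^k\to\fh^k$ is an $H$-invariant polynomial on the normal space to $O$ at $t$.

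This polynomial extends to a $G$-invariant section of the $d$-th symmetric power of the conormal bundle of $O$. Since $O$ and $G^k$ are smooth and affine, such a section is an element of $(I^d/I^{d+1})^G$. By complete reducibility it lifts to some $f\in(I^d)^G$. The Taylor series of $f$ at $t$ has no terms of degree below $d$, and its term of degree $d$ restricts to $p$ on $\fh^k$.
\end{proof}

\section{Stabilizers of pairs in a maximal torus}\label{s_pairs}

Let us say that $t=(t_1,t_2)\in T^2$ is a \emph{skew pair} if
\begin{itemize}
\item[(a)] no root of $G$ takes the value $1$ at both $t_1$ and $t_2$, and
\item[(b)] there are a $W_t$-invariant alternating $2$-form $\omega$ on $\ft$ and vectors $u_1,u_2\in\ft$ such that $\omega(u_1,u_2)\ne0$, while all $W_t$-invariant linear forms vanish on $u_1$ and $u_2$.
\end{itemize}

\begin{proposition}\label{skew}
If $[G,G]$ is not a direct product of basic groups, then $T^2$ contains a skew pair.
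\end{proposition}

The proof needs three lemmas, in which $G$ is semisimple. Passing to centralizers is also the main device of \cite{Yu}. The constructions with alcoves are standard in the study of commuting elements, cf. \cite{St,BFM}.

Let $\Lambda\subset\ft$ be the cocharacter lattice, that is, the kernel of the map $\mathbf e(x)=e^{2\pi\ii x}$ from $\ft$ to $T$. Let $\ft_\R=\Lambda\otimes\R$.

\begin{lemma}\label{norefl}
Assume that $G$ has no direct factor $SO(2m+1,\C)$, $m\geq1$. If $t\in T^2$ satisfies (a), then $W_t$ contains no reflection.
\end{lemma}

\begin{proof}
Every reflection in $W$ is the reflection $s_\alpha$ in some root $\alpha$, and
$$s_\alpha(z)=z\cdot\alpha^\vee(\alpha(z))^{-1}\quad\text{for } z\in T.$$
It is therefore enough to prove that every coroot $\alpha^\vee:\C^*\to T$ is injective, i.e. that it is indivisible in $\Lambda$. We may assume that $\alpha$ is simple.

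Suppose that $\alpha^\vee$ is divisible. Since $\langle\alpha,\alpha^\vee\rangle=2$, we have $\alpha^\vee/2\in\Lambda$. Hence $\langle\beta,\alpha^\vee\rangle$ is even for every root $\beta$. The list of Dynkin diagrams shows that $\alpha$ is then the short simple root of a component of type $B_m$, $m\geq1$, where $B_1=A_1$ and $B_2=C_2$. The coweight lattice $P_1$ of this component is generated by its coroots and $\alpha^\vee/2$. Thus $P_1\subset\Lambda\subset P_1\oplus P_2$, where $P_2$ is the coweight lattice of the remaining components. It follows that $\Lambda=P_1\oplus(\Lambda\cap P_2)$. So the adjoint group of type $B_m$ is a direct factor of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{first}
If $G$ is not a direct product of special linear and symplectic groups, then there is $t_1\in T$ whose centralizer is connected, semisimple and not simply connected.
\end{lemma}

\begin{proof}
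If $G$ is not simply connected, take $t_1=1$. Otherwise $G$ has a simple direct factor which is not of type $A$ or $C$, and we may assume that $G$ is this factor. Let $\alpha_1,...,\alpha_r$ be the simple roots and let $\theta$ be the highest root. Write
$$\theta=\sum_j n_j\alpha_j,\qquad\theta^\vee=\sum_j m_j\alpha_j^\vee.$$
In types $B_r$ ($r\geq3$), $D_r$ ($r\geq4$) and in the exceptional types, $m_l>1$ for some $l$; see the tables in \cite{Bo}. Define $y\in\ft_\R$ by $\alpha_j(y)=\delta_{jl}/n_l$, and let $t_1=\mathbf e(y)$.

By Steinberg's theorem, centralizers of semisimple elements in a simply connected group are connected, \cite{St}. By \cite{BdS}, the root system of the centralizer of $t_1$ has the base $\{-\theta\}\cup\{\alpha_j:j\neq l\}$. So this centralizer is semisimple, and its coroot lattice has index $m_l>1$ in $\Lambda=\bigoplus_j\Z\alpha_j^\vee$.
\end{proof}

\begin{lemma}\label{second}
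For $t_1$ as in Lemma \ref{first} there is $t_2\in T$ such that $t=(t_1,t_2)$ satisfies (a), the group $W_t$ is abelian and nontrivial, and all nontrivial elements of $W_t$ have the same fixed subspace in $\ft$.
\end{lemma}

\begin{proof}
Let $L$ be the centralizer of $t_1$. Its Weyl group $W_L$ is the stabilizer of $t_1$ in $W$, and its coroot lattice $\Lambda_L$ is a proper sublattice of finite index in $\Lambda$. The group $\Lambda\rtimes W_L$ acts on $\ft_\R$ by isometries and permutes the open alcoves of $L$. Its normal subgroup $\Lambda_L\rtimes W_L$ acts on the alcoves simply transitively, \cite[Ch.~VI, \S2]{Bo}. Hence the stabilizer $S$ of an alcove $C$ is isomorphic to $\Lambda/\Lambda_L$. So $S$ is a nontrivial finite abelian group, and it fixes the barycenter of $C$.

For $s\in S$, let $E_s\subset\ft_\R$ be the affine subspace fixed by $s$. Among the elements $s\ne1$, choose one with $\dim E_s$ maximal. The set $E_s\cap C$ is nonempty and open in $E_s$. It therefore contains a point $y$ which lies in $E_{s'}$, for $s'\in S$, only if $E_{s'}\supset E_s$. By maximality, every nontrivial element of the stabilizer $S_y$ of $y$ has fixed space exactly $E_s$. Moreover $s\in S_y$.

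Let $t_2=\mathbf e(y)$. Since $y\in C$, no root of $L$ takes the value $1$ at $t_2$, and (a) follows. An element of $W_L$ fixes $t_2$ if and only if it is the linear part of an element of $\Lambda\rtimes W_L$ fixing $y$. The latter element preserves $C$, so it lies in $S_y$. Thus taking linear parts is an isomorphism $S_y\to W_t$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Proposition \ref{skew}:}
A skew pair of $[G,G]$ is also a skew pair of $G$. Likewise, a skew pair of $G_1$, together with any pair in $G_2$ satisfying (a), gives a skew pair of $G_1\times G_2$. In both cases $\ft$ acquires an additional invariant summand, on which we extend $\omega$ by zero. We may therefore assume that $G$ is semisimple, has no direct factor $SO(2m+1,\C)$, and is not a product of special linear and symplectic groups.

Take $t$ as in Lemmas \ref{first} and \ref{second}. Let $\ft_0$ be the common fixed space of the nontrivial elements of $W_t$, and let $U$ be its orthogonal complement with respect to the Killing form $(\cdot,\cdot)$. All $W_t$-invariant linear forms vanish on $U$. By Lemma \ref{norefl}, $\dim U\geq2$. It remains to find an invariant alternating $2$-form on $\ft$ which is nonzero on $U$.

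If $w^2=1$ for all $w\in W_t$, then every nontrivial $w\in W_t$ acts on $U$ as $-1$. Any nonzero alternating $2$-form on $U$, extended by zero on $\ft_0$, is then invariant. Otherwise choose $w\in W_t$ with $w\neq w^{-1}$, and put
$$\omega(u,v)=(wu,v)-(u,wv)=((w-w^{-1})u,v).$$
This form is alternating and nonzero, and $\ft_0$ lies in its radical, so it is nonzero on $U$. It is $W_t$-invariant because $W_t$ is abelian.
\qed

\section{Proof of Theorem \ref{main}(1)}\label{s_main1}

If $[G,G]$ is a product of basic groups, then $\FT_G(\Gamma)=\C[X_G(\Gamma)]$ for every $\Gamma$ by Proposition \ref{positive}.

Suppose that it is not. Let $t$ be a skew pair given by Proposition \ref{skew}, with $\omega,u_1,u_2$ as in (b). By (a), the centralizer $H$ of $t_1,t_2$ has identity component $T$. Hence $H$ normalizes $T$ and acts on $\fh=\ft$ through $W_t$. So $\omega(x_1,x_2)$ is an $H$-invariant polynomial of degree two on $\fh^2$. Let $f\in\C[G^2]^G$ be the function associated with it by Lemma \ref{lead}.

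Since $b_1(\Gamma)\geq2$, there is an epimorphism $\pi:\Gamma\to\Z^2$. Choose $g_1,g_2\in\Gamma$ mapping to the standard basis, and let $F=f(g_1,g_2)$. Then
$$F_t(x_1,x_2)=\omega(x_1,x_2)+\text{terms of degree}>2,$$
and so
$$D(F)=\omega(u_1,u_2)-\omega(u_2,u_1)=2\omega(u_1,u_2)\neq0.$$
By (b), Proposition \ref{der} applies with $k=2$. Thus $D$ vanishes on $\A^1_G(\Gamma)=\FT_G(\Gamma)$, and $F\notin\FT_G(\Gamma)$.
\qed

\section{Proof of Theorem \ref{main}(2)}\label{s_main2}

Assume first that $[G,G]$ is trivial or basic and that the center of $G$ has dimension at most one. If the center is finite, then $G=[G,G]$ and the defining representation has the required property.

Otherwise the group $Hom(G,\C^*)$ is generated by one character $\chi$, whose kernel is $[G,G]$. Let $V_1$ be the representation of Proposition \ref{positive}, with $V_1=0$ if $[G,G]$ is trivial. Its determinant is $\chi^a$ for some $a\in\Z$. Put
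$$V=V_1\oplus\chi^{1-a}.$$
The determinant of $V$ is $\chi$, and $[G,G]$ acts faithfully on $V$. Hence $V$ is faithful, and we use it to realize $G$ as a matrix group. By Newton's identities, $\tau_{\gamma,\chi}$ is a polynomial in the functions $\tau_{\gamma^m,V}$. It follows that $\tau_{\gamma,\chi^b}=\tau_{\gamma^b,\chi}$ lies in $\T_G(\Gamma)$ for all $b\in\Z$. So does $\tau_{\gamma,V_1}=\tau_{\gamma,V}-\tau_{\gamma,\chi^{1-a}}$. By Proposition \ref{positive}, $\T_G(\Gamma)=\C[X_G(\Gamma)]$ for every $\Gamma$.

Conversely, suppose that $G\subset GL(V)$, $b_1(\Gamma)\geq2$ and $\T_G(\Gamma)=\C[X_G(\Gamma)]$. By part (1), $[G,G]$ is a product of basic groups. Choose an epimorphism $\pi:\Gamma\to\Z$ and $g\in\Gamma$ with $\pi(g)=1$. For every $f\in\C[G]^G$, the function $f(g)$ is a polynomial in trace functions. Evaluating it on the representations $\gamma\mapsto h^{\pi(\gamma)}$, for $h\in G$, shows that $f(h)$ is a polynomial in the functions $tr(h^m)$, $m\in\Z$. For $x\in\fg$ we have
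$$tr(e^{mx})=\dim V+m\,tr(x)+\frac{m^2}{2}\,tr(x^2)+\dots$$
Hence the linear Taylor term of $f(e^x)$ is a multiple of $tr(x)$. On $[\fg,\fg]$, where $tr(x)=0$, its quadratic Taylor term is a multiple of $tr(x^2)$.

By Lemma \ref{lead} with $k=1$ and $t=1$, every invariant linear form and every invariant quadratic form on $\fg$ occurs as such a term. The invariant linear forms on $\fg$ therefore span a space of dimension at most one, and so the center of $G$ has dimension at most one. The Killing forms of the simple ideals of $[\fg,\fg]$ are linearly independent, so there is at most one such ideal. Thus $[G,G]$ is trivial or basic.
\qed

\end{document}
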